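# The entropy of nonlinear 'strange' billiards inside $n$-simplexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a class of 'strange' billiards inside $n$-simplexes whose velocities depend on the position. They describe $n\ge3$ containers with one server, where each container empties according to an arbitrary nonlinear law, for instance Torricelli's. We find an invariant density in closed form and compute the (KS) entropy. The formula of Schürmann and Hoffmann is the case of constant laws. For Hölder laws the measure is the unique SRB measure, and it is Bernoulli and exponentially mixing. For positive $C^1$ laws, constant ones included, the continuous-time flow is exponentially mixing as well.

## 1. Introduction

A point in an ordinary billiard moves freely inside a region and is reflected specularly at the boundary [1]. In a 'strange' billiard the velocity after a collision is instead prescribed by the place of the collision. The basic example is the switched arrival system of Chase, Serrano and Ramadge [2]. Container $i$ empties at a constant rate $\rho_i$, with $\sum\rho_i=1$, and a server refills at unit rate the container that was most recently empty. The state moves in a simplex and leaves the $k$th face with velocity $e_k-\rho$.

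The invariant measure for three containers is given in [2]. Schürmann and Hoffmann [3] treated all $n$ and obtained the entropy of the collision map,

$$h=\frac{\sum_i\rho_i(1-\rho_i)\log\frac{1-\rho_i}{\rho_i}}{\sum_i\rho_i(1-\rho_i)}.\tag{1}$$

They asked what happens for more general constant velocities, and for velocities that depend on the position. Blank and Bunimovich [4] studied the existence of absolutely continuous invariant measures in the first case. Other work concerns thresholds and limited capacities [5, 6], discrete order flow [7], topological entropy [8] and normal velocities in polygons [9]. We know of no extension of (1) to nonlinear rates, and of no proof of a mixing rate in continuous time, even for the original model.

Here we obtain both. There are two obstacles. First, nonlinear rates make the collision map nonlinear, so that a piecewise constant density is no longer invariant in general. Second, for $n\ge4$ no iterate of the map is uniformly expanding, contrary to an assertion in [4]. Indeed, for constant rates an orbit can alternate between two faces arbitrarily long, and vectors parallel to their intersection are carried along unchanged. The generating property used in [3] therefore also needs an argument. We overcome both obstacles by describing a state through the times that the containers need to run empty.

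Section 2 defines the dynamics and shows that it expands no distance when run backwards. Section 3 gives the invariant measure and the entropy (theorem 3.2). Section 4 proves exponential mixing of the map and of the flow. In section 5 the results are carried over to the constant velocities considered in [4].

## 2. Dynamics of nonlinear 'strange' billiards

Let $n\ge3$ and

$$S_n=\Big\{x\in\mathbb R^n\ \Big|\ x_i\ge0,\ \sum_i x_i=1\Big\},\qquad F_k=\{x\in S_n\mid x_k=0\}.$$

An *outflow law* is a continuous function $r$ on $[0,1]$ which is positive on $(0,1]$ and satisfies $\int_0^1du/r(u)<\infty$. Fix outflow laws $r_1,\dots,r_n$, and abbreviate $r_i(x_i)$ by $r_i$. After a collision with $F_k$ the point moves according to

$$\dot x=v_k(x)=\sum_{i\ne k}r_i(x_i)\,(e_k-e_i)\tag{2}$$

until it hits another face. Thus every container drains according to its own law, and the server returns the total outflow to container $k$. Three examples are:

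- $r_i=\rho_i$, which gives $v_k=e_k-\rho$, the model of [3];
- $r_i=\rho_i+\lambda x_i$, which gives straight trajectories whose direction depends on the collision point;
- $r_i=c_i\sqrt{x_i}$, which is Torricelli's law.

The *emptying time* of container $i$ is

$$s_i=\sigma_i(x_i)=\int_0^{x_i}\frac{du}{r_i(u)}.$$

The inverse $\phi_i$ of $\sigma_i$ is strictly increasing and $C^1$, with $\phi_i'=r_i\circ\phi_i$. Under (2) we have $\dot s_i=-1$ for all $i\ne k$. A point of $F_k$ therefore makes its next collision after the time

$$\tau=\min_{i\ne k}s_i .$$

Let $G$ be the collision (Poincaré) map, and let $F_k^l\subset F_k$ be the set where $\tau=s_l$. We regard $G$ as a map of the disjoint union $X$ of the closed faces. It is ambiguous only where the minimum is attained twice.

Now follow $v_k$ backwards from any $x\in S_n$. The sum $\sum_{i\ne k}\phi_i(s_i+t)$ increases strictly from the value $1-x_k$. It reaches $1$ at a unique time $t_k(x)\ge0$, before any argument leaves its domain. Define $g_k(x)\in F_k$ by

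$$g_k(x)_i=\phi_i\big(s_i+t_k(x)\big)\qquad(i\ne k).\tag{3}$$

Both $t_k$ and $g_k$ are continuous. If $x\in F_l$ and $l\ne k$, the smallest of the times $s_i+t_k$ is the $l$th. Conversely, following $v_k$ forwards from a point of $F_k^l$ leads to $F_l$, and $g_k$ retraces this path. This establishes the first lemma.

**Lemma 2.1.** For $k\ne l$ the map $g_k$ is a homeomorphism of $F_l$ onto $F_k^l$. On $F_l$ we have $G\circ g_k=\mathrm{id}$ and $\tau\circ g_k=t_k$.

For $x,y\in S_n$ put $\delta_i=\sigma_i(x_i)-\sigma_i(y_i)$ and

$$D(x,y)=\max_i\delta_i-\min_i\delta_i .$$

Since $\sum x_i=\sum y_i$, we have $\min\delta_i\le0\le\max\delta_i$. Hence $\max|\delta_i|\le D\le2\max|\delta_i|$. So $D$ is a metric for the usual topology, and $|x_i-y_i|\le(\max r_i)D(x,y)$.

For a word $w=(k_1,\dots,k_m)$ let $g_w=g_{k_m}\circ\dots\circ g_{k_1}$, and let $\ell_w$ be its Lipschitz constant on $(S_n,D)$. The first part of the next lemma is an instance of the principle that order-preserving maps which commute with translations are non-expansive [10].

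**Lemma 2.2.** We have $\ell_w\le1$ for every word. For $W=(1,\dots,n-1,1,\dots,n-1)$ we have $\ell_W\le1-\kappa$ with some $\kappa>0$.

*Proof:* Let $x'=g_kx$, $y'=g_ky$ and $c=t_k(y)-t_k(x)$. By (3) the new differences are $\delta_i'=\delta_i-c$ for $i\ne k$, and $\delta'_k=0$. Up to an additive constant, which does not affect $D$, the map $g_k$ thus replaces $\delta_k$ by $c$ and keeps the other entries.

The mean value theorem gives $x_i'-y_i'=\beta_i(\delta_i-c)$ for $i\ne k$. Here $\beta_i$ is a value of $r_i$ between $x_i'$ and $y_i'$, and $\beta_i>0$ whenever $x_i'>0$. Summing over $i\neq k$ yields

$$c=\sum_{i\ne k}\beta_i\delta_i\Big/\sum_{i\ne k}\beta_i .\tag{4}$$

The new entry is a weighted mean of the others, so $D$ does not increase.

For $k<n$ the map $g_k$ strictly increases $x_n$, unless $x_k=0$, in which case it fixes $x$. After the first half of $W$ the last coordinate is therefore positive, since otherwise all coordinates of $x$ would vanish. By compactness it is at least some $\eta>0$. During the second half of $W$, the entry $\delta_n$ then has weight at least

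$$\kappa=\min_{[\eta,1]}r_n\Big/\sum_i\max r_i$$

in every mean (4).

Let $I$ be the smallest interval containing all entries at the start of the second half. All later entries lie in $I$, and $\delta_n$ is never replaced. Each new entry lies in $\kappa\delta_n+(1-\kappa)I$, and so does $\delta_n$. At the end all entries lie in this interval, whose length is $(1-\kappa)|I|$. ∎

## 3. Determining invariant measures and entropies

On $F_l$ let $d\Lambda=\prod_{i\ne k,l}dx_i$ be Lebesgue measure, which is the same for every choice of $k\ne l$. Define on $F_l$

$$R_l=\sum_{i\ne l}r_i,\qquad p_k=\frac{r_k}{R_l}\quad(k\ne l),\qquad p_l=0,\qquad d\mu=\frac1Z\,\frac{R_l}{\prod_{i\ne l}r_i}\,d\Lambda .\tag{5}$$

The function $R_l$ is positive on the closed face, so the $p_k$ are continuous on $X$, and $\sum_kp_k=1$. Since $ds_i=dx_i/r_i$, we have

$$Z\,p_k\,d\mu=\prod_{i\ne k,l}ds_i\qquad\text{on }F_l .\tag{6}$$

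In particular the total mass is finite, and we choose $Z$ so that $\mu(X)=1$. The density (5) resembles the product forms of closed queueing networks [11].

**Lemma 3.1.** For $k\ne l$ and integrable $\psi$,

$$\int_{F_k^l}\psi\,d\mu=\int_{F_l}p_k\;\psi\circ g_k\,d\mu .\tag{7}$$

*Proof:* In the interior of $F_k$ use the coordinates $(s_i)_{i\ne k,l}$, and put $q_i=s_i-s_l$ for $i\ne k,l$. The $q_i$ determine the point, because $D$ is a metric. The constraint $\sum_{i\ne k}\phi_i(s_i)=1$ gives $\partial s_l/\partial s_j=-r_j/r_l$. So the matrix $(\partial q_i/\partial s_j)$ is the identity plus a matrix all of whose rows equal $(r_j/r_l)_j$. Its determinant is $R_k/r_l$. Hence

$$\prod_{i\ne k,l}dq_i=\frac{R_k}{r_l}\prod_{i\ne k,l}ds_i=Z\,d\mu\qquad\text{on }F_k .$$

For $x\in F_l$, equation (3) gives $q_i(g_kx)=s_i(x)$. Comparison with (6) proves (7). ∎

The sets $F_k^l$, $l\ne k$, cover $F_k$. They overlap only in null sets, on which some $q_i$ vanishes. Summing (7) over $k$ and $l$ therefore gives

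$$\int\psi\cdot\varphi\circ G\,d\mu=\int\mathcal L\psi\cdot\varphi\,d\mu,\qquad\mathcal L\psi=\sum_kp_k\,\psi\circ g_k .$$

Thus $\mathcal L$ is the Frobenius–Perron operator relative to $\mu$. From $\mathcal L1=1$ we obtain the following.

**Theorem 3.1.** For arbitrary outflow laws, the probability measure (5) is invariant under $G$ and equivalent to Lebesgue measure.

Iteration gives $\mathcal L^m\psi=\sum_{|w|=m}p_w\,\psi\circ g_w$, where

$$p_w(x)=p_{k_1}(x)\,p_{k_2}(g_{k_1}x)\cdots,\qquad\sum_{|w|=m}p_w=1 .$$

Call $w$ *admissible* on $F_l$ if $k_1\ne l$ and neighbouring letters differ. For other words $p_w=0$ on $F_l$. Uniform expansion is now replaced by contraction on average of the inverse branches, a notion familiar from iterated function systems [12].

**Lemma 3.2.** With $N=2n$, there is $\theta<1$ such that for all $x\in X$ and $m\ge0$

$$\sum_{|w|=m}p_w(x)\,\ell_w\le\theta^{\lfloor m/N\rfloor}.\tag{8}$$

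*Proof:* Given $x$, choose $k$ with $x_k>0$. Then $p_k(x)>0$, and all coordinates of $g_kx$ except the $k$th are positive. By induction, every admissible word beginning with $k$ has $p_w(x)>0$. This applies to $(k,k',W)$ with $k'\notin\{k,1\}$, a word of length $N$.

The total weight of the words of length $N$ that end in $W$ is thus a positive continuous function on $X$. Let $q>0$ be its minimum. Lemma 2.2 gives (8) for $m=N$ with $\theta=1-q\kappa$. The general case follows from $p_{ww'}=p_w\cdot p_{w'}\circ g_w$ and $\ell_{ww'}\le\ell_w\ell_{w'}$. ∎

We come to the main result.

**Theorem 3.2.** Let $n\ge3$ and let $r_1,\dots,r_n$ be arbitrary outflow laws. Then the partition $\mathcal P$ into faces is generating for $\mu$, and the entropy of $G$ is

$$h_\mu=\frac1Z\sum_{l=1}^n\int_{F_l}\Big(\sum_{k\ne l}r_k\log\frac{R_l}{r_k}\Big)\frac{d\Lambda}{\prod_{i\ne l}r_i},\qquad Z=\sum_{l=1}^n\int_{F_l}\frac{R_l\,d\Lambda}{\prod_{i\ne l}r_i}.\tag{9}$$

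Moreover $0<h_\mu\le\log(n-1)$. For $n\ge4$ the upper bound is attained exactly when all laws equal the same constant. For $n=3$ it is attained exactly when they all equal one function $r$ with $r(u)=r(1-u)$.

*Proof:* Up to null sets, the elements of $\bigvee_{j=0}^mG^{-j}\mathcal P$ are the sets $g_w(F_l)$ with $w$ admissible of length $m$. Such a set has measure $\int_{F_l}p_w\,d\mu$ by (7), and diameter at most $\ell_w\operatorname{diam}S_n$. By (8), the mean diameter of the element containing $x$ tends to zero. The partitions are nested, so this diameter tends to zero almost everywhere. Hence $\mathcal P$ generates the Borel $\sigma$-algebra $\mathcal B$ modulo null sets.

The Kolmogorov–Sinai theorem [1] now gives

$$h_\mu=H\Big(\mathcal P\,\Big|\bigvee_{j\ge1}G^{-j}\mathcal P\Big)=H(\mathcal P\mid G^{-1}\mathcal B).$$

The conditional probability of $F_k$ given $G^{-1}\mathcal B$ is $(\mathcal L\mathbf 1_{F_k})\circ G=p_k\circ G$. Therefore

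$$h_\mu=-\int\sum_kp_k\log p_k\,d\mu,\tag{10}$$

which is (9).

In the interior of a face exactly $n-1\ge2$ of the $p_k$ are positive, which gives the two bounds. Equality in the upper bound means that on every face $F_l$ the numbers $r_k(x_k)$, $k\ne l$, agree. For $n\ge4$ this says $r_j(u)=r_k(u')$ whenever $j\ne k$ and $u+u'\le1$, and we may take $u'=0$. For $n=3$ it says $r_j(u)=r_k(1-u)$ for all $j\ne k$. The stated characterizations follow. ∎

For $r_i=\rho_i$ the integrands in (9) are constant. We get $\mu(F_l)\propto\rho_l(1-\rho_l)$, and (9) reduces to (1).

For a nonlinear example take $r_i(u)=u^\gamma$ with $0\le\gamma<1$. By (6), the normalized measure $p_k\mu$ on $F_l$ is a Dirichlet law with parameters $(1,1-\gamma,\dots,1-\gamma)$. Symmetry and (10) give

$$h_\mu=\mathbb E\log\Big(1+\sum_{i=1}^{n-2}(Y_i/Y_0)^\gamma\Big),$$

where the $Y_i$ are independent gamma variables, of shape $1$ for $i=0$ and of shape $1-\gamma$ otherwise. For three equal Torricelli containers this becomes

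$$h_\mu=\int_0^\infty\frac{\log(1+z)}{(1+z^2)^{3/2}}\,dz=\sqrt2\,\log(1+\sqrt2)-\log2 .$$

## 4. Mixing of the map and of the flow

We shall use Hennion's theorem [13] in the following form. Let an operator $T$ on a Banach space be bounded both in the norm of the space and in a weaker norm for which the unit ball is precompact. If

$$\|T^Nf\|_{\rm strong}\le q\|f\|_{\rm strong}+C\|f\|_{\rm weak}\qquad\text{with }q<1,$$

then the essential spectral radius of $T$ is less than $1$.

### 4.1. The map

Let $|\psi|_\alpha$ be the $\alpha$-Hölder constant for $D$, taken over pairs of points in the same face, and put $\|\psi\|_\alpha=\|\psi\|_\infty+|\psi|_\alpha$. This norm is finite for functions that are $\alpha$-Hölder in the Euclidean sense.

**Theorem 4.1.** Let the outflow laws be $\alpha$-Hölder on $[0,1]$; they may vanish at $0$. Then there are $C$ and $\zeta<1$ such that

$$\Big\|\mathcal L^m\psi-\int\psi\,d\mu\Big\|_\alpha\le C\zeta^m\|\psi\|_\alpha .\tag{11}$$

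In particular correlations decay exponentially. Every absolutely continuous initial distribution converges to $\mu$, which is therefore ergodic and is the only absolutely continuous invariant probability (SRB measure). The natural extension of $(G,\mu)$ is Bernoulli.

*Proof:* Let $x,y$ lie in the same face. Then $\sum_k|p_k(x)-p_k(y)|\le KD(x,y)^\alpha$ for some constant $K$. Put $\Delta_m=\sum_{|w|=m}|p_w(x)-p_w(y)|$. By (8) and Jensen's inequality,

$$\Delta_{m+1}\le\Delta_m+K\sum_{|w|=m}p_w(x)\,\ell_w^\alpha\,D(x,y)^\alpha\le\Delta_m+K\theta^{\alpha\lfloor m/N\rfloor}D(x,y)^\alpha .$$

Consequently, with $K'$ independent of $m$,

$$\Delta_m\le K'D(x,y)^\alpha,\qquad|\mathcal L^m\psi|_\alpha\le\theta^{\alpha\lfloor m/N\rfloor}|\psi|_\alpha+K'\|\psi\|_\infty .\tag{12}$$

So $\mathcal L$ has bounded powers and essential spectral radius less than $1$.

Suppose $\mathcal L\psi=\lambda\psi$ with $|\lambda|=1$ and $\psi\ne0$. Then $|\psi|\le\mathcal L|\psi|$, and both sides have the same integral, so they are equal. Equality in the triangle inequality shows that the numbers $\psi(g_kx)$ with $p_k(x)>0$ have a common argument. Apply the same reasoning to the real function $\min(|\psi|,c)$, for any constant $c$. By concavity it satisfies $\mathcal L\min(|\psi|,c)\le\min(|\psi|,c)$, again with equal integrals, hence with equality. Taking $c=|\psi(x)|$ shows that these numbers also have the common modulus $|\psi(x)|$.

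By continuity, $\psi\circ g_k=\lambda\psi$ on all of $F_l$ for $k\ne l$. Admissible words of the form $(k,W,\dots,W)$ have arbitrarily small $\ell_w$, so $\psi$ is a constant $c_l$ on each $F_l$. We have $c_k=\lambda c_l$ for all $k\ne l$. As $n\ge3$, all $c_l$ agree and $\lambda=1$. This proves (11).

Hölder functions are dense, so $\mathcal L^m\psi\to\int\psi\,d\mu$ in $L^1(\mu)$ for every integrable $\psi$. This gives convergence to $\mu$, ergodicity and uniqueness.

Finally, let $A_w$ be the set of points whose first $a=|w|$ faces are the letters of $w$ in reverse order. Then $\mathcal L^a\mathbf 1_{A_w}=p_w$. By (12), $\|\sum_w\pm p_w\|_\alpha\le1+K'$ for every choice of signs. So (11) gives, at every point,

$$\sum_{|w|=a}|\mathcal L^mp_w-\mu(A_w)|\le C(1+K')\zeta^m .$$

For any finite partition $\{B\}$, integration yields

$$\sum_{w,B}\big|\mu(A_w\cap G^{-a-m}B)-\mu(A_w)\mu(B)\big|\le C(1+K')\zeta^m,$$

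uniformly in $a$. Thus the generator $\mathcal P$ is weak Bernoulli, which implies the Bernoulli property [14]. ∎

### 4.2. The flow

The flow $\Phi_t$ acts on pairs $(x,k)\in S_n\times\{1,\dots,n\}$, where $k$ is the position of the server. Through $(x,k)\mapsto(g_kx,t_k(x))$ it is the suspension of $G$ on $\{(y,u)\mid 0\le u<\tau(y)\}$. Since $\tau>0$ almost everywhere, Poincaré recurrence shows that almost every orbit exists for all $t\ge0$. The flow preserves

$$d\nu=d\mu\,du/\bar\tau,\qquad\bar\tau=\int\tau\,d\mu .$$

For the rest of this section the laws are $C^1$ and positive on $[0,1]$. Then $g_k$ and $t_k$ are $C^2$ on $S_n$, and $\tau$ is Lipschitz on each face. The density of $\mu$, and the $p_k$ with $k\ne l$, are $C^1$ and positive on $F_l$.

We follow the strategy of Dolgopyat [15], which rests on bounds for the twisted operators

$$\mathcal L_zf=\mathcal L(e^{-z\tau}f)=\sum_kp_k\,e^{-zt_k}f\circ g_k .$$

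The general theorem of [16] assumes uniform expansion and a roof function bounded away from zero, so it does not apply directly. We work instead in the Sobolev space $H=H^1(X)$ and argue by contradiction with weak limits. This device is borrowed from semiclassical resolvent estimates [17]; see [18] for a semiclassical treatment of twisted transfer operators.

Give tangent vectors the norm $\max_i(\dot x_i/r_i)-\min_i(\dot x_i/r_i)$, the infinitesimal form of $D$, and give one-forms the dual norm. Then $|g_w^*\xi|\le\ell_w\,|\xi|\circ g_w$. Write $\|\cdot\|$ for the $L^2(\mu)$ norm, and put

$$\|f\|_b=\|f\|+\frac{\|df\|}{1+|b|}\qquad(b\in\mathbb R).$$

From (8), $\ell_w\le1$ and the Cauchy–Schwarz inequality,

$$\sum_{|w|=N}p_w\,|g_w^*\xi|\le\sqrt\theta\,\big(\mathcal L^N|\xi|^2\big)^{1/2}.\tag{13}$$

Differentiating $\mathcal L_{ib}^Nf$ term by term and using (13) gives

$$\|\mathcal L_{ib}f\|\le\|f\|,\qquad\|d\mathcal L_{ib}^Nf\|\le\sqrt\theta\,\|df\|+C(1+|b|)\|f\| .\tag{14}$$

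In the same way $\|\mathcal L_{ib}\|_b\le C$. Since $\tau$ is Lipschitz, $\|\mathcal L_{a+ib}-\mathcal L_{ib}\|_b\le C|a|$ for $|a|\le1$. All constants are independent of $b$.

The usual non-integrability condition turns out to hold automatically.

**Lemma 4.1.** There is no square-integrable one-form $\xi$ on $X$ such that

$$\xi=g_k^*\xi-dt_k\qquad\text{almost everywhere on }F_l,\text{ for all }k\ne l .\tag{15}$$

*Proof:* Put $\mathcal M\xi=\sum_kp_kg_k^*\xi$. By (13), $\mathcal M^N$ is a strict contraction both in $L^2$ and in the supremum norm. Averaging (15) gives $\xi=\mathcal M\xi-\sum_kp_k\,dt_k$, and hence

$$\xi=-\sum_{m\ge0}\mathcal M^m\Big(\sum_kp_k\,dt_k\Big).$$

So $\xi$ is continuous on the closed faces, and (15) holds everywhere.

View $g_k$ as a map $S_n\to F_k$, and let $\Xi_k$ be the value of $g_k^*\xi-dt_k$ at the vertex $e_1$. This is a linear form on the tangent space of $S_n$. For $l=2,3$ we have $e_1\in F_l$, and the restriction of $\Xi_k$ to the tangent space of $F_l$ equals $\xi|_{F_l}(e_1)$. For $k\ne l$ this is (15). For $k=l$ it holds because $g_l=\mathrm{id}$ and $t_l=0$ on $F_l$.

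The tangent spaces of $F_2$ and $F_3$ span that of $S_n$, so all $\Xi_k$ equal a single form $\Xi$. Along $v_k$ the map $g_k$ is constant and $t_k$ grows at unit rate. Hence $\Xi(v_k)=-1$ for every $k$. This is impossible, because (2) gives $\sum_kr_kv_k=0$ with all $r_k>0$. ∎

**Lemma 4.2.** For every $b_0>0$, the operators $I-\mathcal L_{ib}$ with $|b|\ge b_0$ are invertible on $H$, and $\sup_{|b|\ge b_0}\|(I-\mathcal L_{ib})^{-1}\|_b<\infty$.

*Proof:* By (14), Rellich's theorem and Hennion's theorem, $I-\mathcal L_{ib}$ is Fredholm of index zero. It is therefore enough to rule out a sequence of pairs $(f,b)$ with $f\ne0$, $|b|\ge b_0$ and $\|f-\mathcal L_{ib}f\|_b=o(\|f\|_b)$. We omit the index of the sequence.

Along such a sequence also $\|f-\mathcal L^N_{ib}f\|_b=o(\|f\|_b)$. So (14) gives $\|df\|\le K|b|\,\|f\|$ eventually, for some constant $K$. Normalize $\|f\|=1$ and put $f^k=e^{-ibt_k}f\circ g_k$. Then

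$$\int\sum_kp_k|f^k-f|^2\,d\mu=2-2\operatorname{Re}\int\bar f\,\mathcal L_{ib}f\,d\mu\to0 .$$

Thus $f^k-f\to0$ in $L^2(F_l)$ for $k\ne l$. Moreover $\|df^k\|=O(|b|)$.

For continuous $\varphi$ it follows that

$$\int\varphi|f|^2d\mu=\int\sum_kp_k\,\varphi\circ g_k\,|f^k|^2d\mu=\int\mathcal L\varphi\,|f|^2d\mu+o(1).$$

Iterate this, and use that $\mathcal L^m\varphi\to\int\varphi\,d\mu$ uniformly by theorem 4.1. We conclude that $|f|^2\mu\to\mu$ weakly.

Put $\xi_f=b^{-1}\operatorname{Im}(\bar f\,df)$. For every continuous vector field $V$,

$$\Big|\int\xi_f(V)\,d\mu\Big|\le K\Big(\int|V|^2|f|^2d\mu\Big)^{1/2}\longrightarrow K\|V\| .$$

Along a subsequence, $\xi_f\,\mu$ therefore converges weakly to $\xi\,\mu$ for some $\xi\in L^2$.

On $F_l$ we have the identity

$$\xi_{f^k}=g_k^*\xi_f-|f^k|^2\,dt_k .$$

Test it against a smooth vector field with compact support in the interior of $F_l$. The right side tends to $g_k^*\xi-dt_k$, because $g_k$ is a diffeomorphism onto its image. For the left side write

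$$\overline{f^k}\,df^k-\bar f\,df=\overline{(f^k-f)}\,df^k+\bar f\,d(f^k-f),$$

and integrate the last term by parts. Both terms contribute $O(|b|)\,\|f^k-f\|_{L^2(F_l)}=o(|b|)$. So $\xi_{f^k}$ has the same limit $\xi$ as $\xi_f$. Thus $\xi$ solves (15), contradicting lemma 4.1. ∎

**Theorem 4.2.** Let $n\ge3$ and let the laws be $C^1$ and positive on $[0,1]$. There are $C,\varepsilon>0$ such that for all Lipschitz functions $A,B$ on $S_n\times\{1,\dots,n\}$ and all $t\ge0$,

$$\Big|\int A\cdot B\circ\Phi_t\,d\nu-\int A\,d\nu\int B\,d\nu\Big|\le Ce^{-\varepsilon t}\|A\|_{\rm Lip}\|B\|_{\rm Lip}.$$

*Proof:* Assume that $\int A\,d\nu=0$ and that both norms are at most $1$. Let $c(t)=\int A\cdot B\circ\Phi_t\,d\nu$, and put

$$A_z(y)=\int_0^{\tau(y)}e^{zu}A(y,u)\,du,\qquad B_z(y)=\int_0^{\tau(y)}e^{-zu}B(y,u)\,du .$$

For $|\operatorname{Re}z|\le1$ these functions are uniformly bounded and uniformly Lipschitz on each face.

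For $a=\operatorname{Re}z>0$ we have $|\mathcal L_zf|^2\le\mathcal L_{2a}1\cdot\mathcal L|f|^2$. Also $\max\mathcal L_{2a}1<1$, since at each point some $p_kt_k$ is positive. So $\sum_m\mathcal L_z^m$ converges on $L^2$. Split the Laplace transform of $c$ according to the number of collisions, as in [19]. This gives

$$\hat c(z)=J(z)+\frac1{\bar\tau}\int B_z\;\mathcal L_z(I-\mathcal L_z)^{-1}A_z\,d\mu .\tag{16}$$

The term $J$ comes from orbit segments without a collision. It is entire and bounded for $|\operatorname{Re}z|\le1$.

On $H$, the eigenvalue $1$ of $\mathcal L_0$ is isolated by (14) and Hennion's theorem, and simple by theorem 4.1. Near $z=0$ it continues analytically as $1-\bar\tau z+O(z^2)$. So $(I-\mathcal L_z)^{-1}$ has a simple pole at $0$, with residue $f\mapsto\bar\tau^{-1}\int f\,d\mu$. This pole cancels in (16), because $\int A_0\,d\mu=\bar\tau\int A\,d\nu=0$.

Away from $0$ we use lemma 4.2, the bound $\|\mathcal L_{a+ib}-\mathcal L_{ib}\|_b\le C|a|$ and a Neumann series. Altogether, $\hat c$ extends analytically and boundedly to a strip $|\operatorname{Re}z|\le2\varepsilon$, with $\varepsilon$ and the bound independent of $A$ and $B$.

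Let $\chi$ be a smooth probability density supported in $[0,1]$, and let $\chi_\delta(t)=\chi(t/\delta)/\delta$ for $0<\delta\le1$. In the strip, the Laplace transform of $c*\chi_\delta$ is $O\big((1+\delta|\operatorname{Im}z|)^{-2}\big)$. Moving the inversion contour to $\operatorname{Re}z=-2\varepsilon$ gives

$$|c*\chi_\delta(t)|\le C\delta^{-1}e^{-2\varepsilon t}.$$

The points that collide within time $h$ have measure at most $h/\bar\tau$. Hence $|c(t+h)-c(t)|\le\|B\circ\Phi_h-B\|_{L^1(\nu)}\le Ch$. It follows that $|c(t)|\le C\delta+C\delta^{-1}e^{-2\varepsilon t}$ for $t\ge1$. Take $\delta=e^{-\varepsilon t}$. ∎

## 5. Unconstrained constant velocities

The same proofs cover the constant velocities

$$v_k=\sum_{i\ne k}a_{ik}(e_k-e_i),\qquad a_{ik}>0\ \text{arbitrary}.\tag{17}$$

These are the velocities for which the line through $e_k$ parallel to $v_k$ meets the interior of $F_k$, as in [4]. Put $a_k=\sum_{i\ne k}a_{ik}$, $P_{ik}=a_{ik}/a_k$ and $P_{kk}=0$. Let $\pi$ be the probability vector with $P\pi=\pi$. By the Markov chain tree theorem, $\pi_k$ is proportional to the minor of $I-P$ obtained by deleting row and column $k$. As suggested in [3], let $\mu$ be uniform on each face, with $\mu(F_k)=\pi_k$.

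**Theorem 5.1.** For the velocities (17) the measure $\mu$ is invariant, the face partition is generating, and

$$h_\mu=-\sum_{k\ne l}\pi_kP_{lk}\log P_{lk}.$$

The conclusions of theorems 4.1 and 4.2 hold, with $D$ the $\ell^1$ distance.

*Proof:* We check the properties that the previous proofs used. Here $t_k=x_k/a_k$. The map $g_k(x)=x-t_kv_k$ is the stochastic matrix that distributes the content of container $k$ in the proportions $P_{ik}$. Lemma 2.1 holds as before.

Stochastic matrices do not expand the $\ell^1$ norm. Every entry in the last row of $g_{(1,\dots,n-1)}$ is at least $\kappa=\min_{k<n}P_{nk}$. So this matrix contracts vectors of sum zero by the factor $1-\kappa$. This gives lemma 2.2.

The simplex $F_k^l$ arises from $F_k$ by replacing the vertex $e_l$ with $\sum_iP_{ik}e_i$. Its relative volume is therefore $P_{lk}$, as in [3]. Hence (7) holds with the positive constants $p_k=\pi_kP_{lk}/\pi_l$ on $F_l$, and these sum to $1$. Lemma 3.2 follows, and (10) becomes the stated formula.

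Finally, the relation needed in lemma 4.1 is $\sum_k(\pi_k/a_k)v_k=\pi-P\pi=0$. The remaining arguments are unchanged. ∎

## 6. Summary and outlook

The entropy formula (1) is one case of formula (9), which holds for arbitrary nonlinear outflow laws in every dimension. Two facts about the emptying times account for this. Lebesgue measure in these coordinates is invariant, and the inverse branches act on their differences by averaging. The same facts give the Bernoulli property and exponential mixing of the map. For positive $C^1$ laws the flow is exponentially mixing too, with no further condition.

Two questions remain. Theorem 4.2 does not cover laws that vanish at zero, such as Torricelli's, because $\log p_k$ is then not Lipschitz. Also, we have not treated rates $a_{ik}r_i(x_i)$ that depend on both the level and the position of the server. For these the averaging identity (4) is no longer available.
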